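\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\uds}{\underline}
\newcommand{\ii}{{\bf i}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The virtual cardinality as a Brouwer degree]{The virtual cardinality of the gauged Witten equation as a Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tian and Xu that the moduli space of the perturbed gauged Witten equation over a fixed smooth $r$-spin curve has an oriented virtual orbifold atlas. Orbifold points turn out not to occur, so one manifold chart suffices and the virtual cardinality is a Brouwer degree. The orientation comes from an explicit homotopy to a complex linear operator, without gluing.
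\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the series \cite{TX1,TX2,TX3,TX4}, Tian and Xu developed a symplectic approach to Witten's gauged linear $\sigma$-model \cite{Wit} for superpotentials $W(p,x)=pQ(x)$. It is built on the gauged Witten equation
\[
\ov\partial_Au+\nabla W(u)=0,\qquad *F_A+\mu(u)=0
\]
for a connection $A$ and a section $u$ over a punctured Riemann surface. They perturb $W$ near the broad punctures, and prove in \cite{TX1} that the resulting problem is Fredholm and has compact moduli spaces.

These moduli spaces need not be transverse, so counting solutions requires a virtual cycle. The construction in \cite{TX3} follows Li--Tian \cite{LT}. It uses local orbifold charts, coordinate changes, good coordinate systems, topological transversality and multisections. For orientations it appeals to the gluing theory of Floer--Hofer \cite{FH}. Here we prove the main theorem of that paper \cite[Theorems 1.1 and 3.1]{TX3} without these tools, in the following sharper form.

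\begin{thm}\label{thm:main}
In the setting of \cite{TX3}, recalled in Section \ref{sec:setting}, let $\mc C$ be a smooth $r$-spin curve, $B$ an equivariant curve class, $\uds P$ a strongly regular perturbation, and $\uds\kappa$ a choice of limits at the broad punctures. Then $\mc M=\mc M_{\uds P}(\mc C,B,\uds\kappa)$ has an oriented virtual orbifold atlas whose virtual dimension $\chi$ is the index of the linearized equation.

The atlas has a single chart, given by an oriented smooth manifold $U$ and a proper smooth map $S$ from $U$ to a ball in $\mb R^k$, with $S^{-1}(0)\cong\mc M$. If $\chi=0$, the virtual cardinality is
\[
\#\mc M=\deg S\in\mb Z,
\]
and it does not depend on the choices made in constructing the chart.
\end{thm}

As in \cite{TX3} and \cite{FJR}, the sign is fixed by orienting the unstable manifolds of the $\kappa_i$. Like the original proof, ours starts from the analytic results of \cite{TX1}, stated here as Theorem \ref{thm:input}. From \cite{TX3} we quote only definitions and conventions.

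The proof rests on two observations. The first is that there are no orbifold points. Over a punctured curve the gauge group acts freely. Over a closed curve, \cite{TX3} chooses the moment map so that automorphism groups are finite, and we show that this leaves no solutions at all.

The second concerns orientations. On a closed surface one orients a Cauchy--Riemann operator by scaling its antilinear part to zero \cite{MS}. At a broad puncture this fails, because the antilinear part tends to a Hessian $H$ whose eigenvalues would cross the Sobolev weight. We add the linearized gradient flow on a half-line, whose kernel is the tangent space of the unstable manifold. The Hessian then appears twice, with opposite signs, and
\begin{equation}\label{eq:rotation}
\begin{pmatrix}\cos\theta\,H&\sin\theta\\ \sin\theta&-\cos\theta\,H\end{pmatrix},
\qquad 0\le\theta\le\frac\pi2,
\end{equation}
is a path of invertible matrices that ends at a complex linear one.

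What remains is the finite-dimensional reduction of an oriented Fredholm section. This is classical; see Elworthy--Tromba \cite{ET} and Brussee \cite{Bru}, who follows Pidstrigach and Tyurin. We include the short proof. Tian and Xu themselves remark that a single chart is possible \cite[\S3.4]{TX3}, and the closest general tools are the equivariant Euler class of Cieliebak--Mundet--Salamon \cite{CMS} and the global charts of Abouzaid--McLean--Smith \cite{AMS}. The first observation makes their equivariant machinery unnecessary here, and the second supplies the orientation, which such a reduction needs as an input. The rotation \eqref{eq:rotation} is a familiar device in $K$-theory, and half gradient lines are coupled to Cauchy--Riemann equations, in a different way, in \cite{PSS}. We do not know of an earlier use of \eqref{eq:rotation} for orientations.

Section \ref{sec:setting} recalls the equation and the results of \cite{TX1}. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:frames}, which is not needed for that proof, comments on the invariance of the correlation function.

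\section{The Perturbed Equation and Its Moduli Space}\label{sec:setting}

The standing hypotheses of \cite[\S2]{TX3} are in force. Those not repeated below are used only through Theorem \ref{thm:input}.

\subsection{The target and the curve}

Let $X$ be a K\"ahler manifold with a holomorphic $\mb C^*$-action whose circle subgroup is Hamiltonian, with moment map $\mu'$. Let $Q:X\to\mb C$ be holomorphic and homogeneous of degree $r\ge2$, with a unique critical point $\star$. Put $\tilde X=\mb C\times X$ and $W(p,x)=pQ(x)$. The torus $G=G'\times G''=S^1\times S^1$ acts on $\tilde X$, with moment map $\mu$, by
\[
(g',g'')(p,x)=\big((g'')^{-r}p,\ g'g''x\big),\qquad
\mu=\Big(\mu'(x),\ \mu'(x)+\frac{\ii r}2|p|^2\Big)+c,
\]
where $c\in\mf g$ is a constant.

The rigidified $r$-spin curve $\mc C$ has an underlying compact connected Riemann surface $\Sigma$, punctures ${\rm z}_1,\dots,{\rm z}_{b+n}$, and monodromies $\gamma_i=e^{2\pi\ii m_i/r}\in G'$. The last $n$ punctures are \emph{narrow}, meaning that $\gamma_i$ fixes only $\star$ in $X$. The first $b$ are \emph{broad}. The punctured surface $\Sigma^*$ has ends $C_i=[0,\infty)\times\mb R/2\pi\mb Z$ with coordinates $(s,t)$. Fix $q>2$. We write $W^{j,q}_\delta$ and $L^q_\delta$ for Sobolev spaces with respect to a cylindrical metric and the weight $e^{\delta s}$. Fix also a smooth area form $\nu$ on $\Sigma$, so that $\nu=O(e^{-2s})$ on the ends.

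\subsection{The equation}

At a broad puncture, $\uds P$ specifies a $\gamma_i$-invariant holomorphic function $W_i=W-a_ip+F_i(x)$. It is \emph{strongly regular} if its restriction to the fixed locus $\tilde X_{\gamma_i}$ is Morse and has critical values with distinct imaginary parts. The constraint $\kappa_i=(p_i,x_i)$ is a critical point of this restriction. For $\rho>0$ put
\[
W_i^\rho(p,x)=\rho^rW_i(p,\rho^{-1}x),\qquad \kappa_i^\rho=(p_i,\rho x_i).
\]
At a narrow puncture put $W_i^\rho=W$.

Let $P\to\Sigma^*$ be the fibre product of the circle bundle of the $r$-spin structure with a $G''$-bundle $P''\to\Sigma$. Put $Y=P\times_G\tilde X$, with vertical tangent bundle $T^\bot Y$. The unknowns are triples $(A,u,\uds\phi)$. Here $A$ is a connection on $P$ whose $G'$-part is complex gauge equivalent to the Chern connection, $u$ is a section of $Y$, and $\uds\phi$ is a choice of frames of $P''$ at the broad punctures. The equation is
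\begin{equation}\label{eq:GW}
\ov\partial_Au+\nabla\tilde{\mc W}_{A,\uds\phi}(u)=0,\qquad F_A+\mu^*(u)\,\nu=0,
\end{equation}
where $\mu^*$ is dual to $\mu$ under a fixed metric on $\mf g$. Away from the broad ends, $\tilde{\mc W}_{A,\uds\phi}$ equals $W\,dz$ in suitable local $A$-holomorphic trivializations.

The rigidification and the frames trivialize $P$ over the broad ends, and over the narrow ends a trivialization is fixed. On $C_i$ write $A=d+\frac{\ii m_i}r\,dt+\alpha$ and $v=e^{\ii m_it/r}u$, so that $v(s,t+2\pi)=\gamma_iv(s,t)$. The first equation becomes
\begin{equation}\label{eq:end}
\partial_sv+J\partial_tv+\nabla{\rm Re}\,W_i^\rho(v)+E(s,t,v)=0 .
\end{equation}
Here $\rho=\rho_A>0$ is a smooth gauge invariant function of $A$, and $E(s,t,\cdot)\to0$ in $C^1_{\rm loc}(\tilde X)$ as $s\to\infty$. We require $v$ to converge to a point $y_i$, which is $\kappa_i^\rho$ at a broad puncture and any point of $\mb C\times\{\star\}$ at a narrow one. The moduli space $\mc M$ consists of such solutions of finite energy and class $B$, modulo gauge transformations that tend exponentially to the identity at all punctures.

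If there are no punctures, the gauge group contains the constants $G$, and the automorphism group of a solution is the subgroup of $G$ fixing $u$. In this case the theory of \cite[\S3.4.1 and Remark 3.11]{TX3} is set up with $c$ chosen so that all these groups are finite. We keep that convention.

\subsection{The analytic results}

Let $\mc A$ be the space of connections as above with $\alpha\in W^{1,q}_\delta$. Let $\mc G$ be the group of $W^{2,q}_{\rm loc}$ gauge transformations that are of the form $e^h$, $h\in W^{2,q}_\delta$, on the ends. Let $\tilde{\mc B}$ be the Banach manifold of triples of class $B$ with $A\in\mc A$ and $u\in W^{1,q}_{\rm loc}$, such that on each end $v$ converges to its limit in the $W^{1,q}_\delta$ sense.

\begin{thm}[Tian--Xu {\cite[\S\S4--6]{TX1}}]\label{thm:input}
Let $\uds P$ be strongly regular. There is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$.
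\begin{enumerate}
\item Every point of $\mc M$ has a representative in $\tilde{\mc B}$. The left side of \eqref{eq:GW} is a smooth $\mc G$-equivariant section of the Banach bundle over $\tilde{\mc B}$ with fibres $L^q_\delta(\Lambda^{0,1}\otimes u^*T^\bot Y)\oplus L^q_\delta(\Lambda^2\otimes\mf g)$. Its linearization modulo gauge is Fredholm, with an index $\chi$ determined by the topological data.
\item The space $\mc M$ is Hausdorff, and every sequence in it has a convergent subsequence. Along this subsequence the sections take values in one compact $G$-invariant subset of $\tilde X$, the solutions converge in $W^{1,q}_{\rm loc}$ after gauge transformations, and no energy escapes along the ends.
\item For solutions with values in a fixed compact set and sufficiently small energy on $[s_0,\infty)\times S^1\subset C_i$, one has $|d_Au|\le Ce^{-\delta_0(s-s_0)}$ for $s\ge s_0+1$, with a uniform constant $C$.
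\end{enumerate}
\end{thm}

Strong regularity enters in (2), where it excludes solitons. In \cite{TX1} the frames are fixed. They range over a compact torus, and changing them pulls \eqref{eq:GW} back by a $G''$-gauge transformation that is constant on each end. So the statements persist when the frames vary; compare \cite[\S3.1]{TX2}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A virtual orbifold chart consists of an orbifold, a vector bundle over it, a section, and a homeomorphism from the zero set onto an open subset of $\mc M$. A chart that covers $\mc M$ is an atlas by itself. If it is a manifold with a trivial bundle, an orientation of the manifold orients the atlas \cite[\S7.3]{TX3}.

\subsection{Curves without punctures}

\begin{lemma}\label{lem:closed}
If $\mc C$ has no punctures, every solution is fixed by a circle in $G$.
\end{lemma}

\begin{proof}
The equation is unperturbed, and we begin with the usual energy identity. The local expressions $W(u)\,dz$ define a $(1,0)$-form on $\Sigma$. By the first equation of \eqref{eq:GW}, its exterior derivative is a nonzero constant times $|\nabla\tilde{\mc W}_A(u)|^2\nu$. By Stokes' theorem $u$ takes values in ${\rm Crit}\,W$, and then $\ov\partial_Au=0$.

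Write $u=(p,x)$. Then $p$ is a holomorphic section of a line bundle, and $p\,dQ(x)=0$. If $p\equiv0$, the circle $\{(g,g^{-1})\}$ fixes $u$. Otherwise $p\ne0$ on a dense set, so $x\equiv\star$ and the circle $G'$ fixes $u$. Constants fix $A$ because $G$ is abelian.
\end{proof}

Since automorphism groups are required to be finite, $\mc M$ is empty. Theorem \ref{thm:main} then holds with the empty chart.

\begin{rem}
The requirement is met by almost every $c=(c',c'')$. In the two cases of the proof, either the difference of the components of $\mu(u)$ is the constant $c'-c''$, or the first component is the constant $\mu'(\star)+c'$. Integrating the second equation of \eqref{eq:GW} expresses this constant through the degree of $P$. So there are no solutions unless $c$ lies on one of two lines.
\end{rem}

\subsection{The Fredholm section}

From now on $\mc C$ has a puncture and $\delta<\min(\delta_0,1/r)$. We recall the standard description of abelian connections modulo gauge. The group $\mc G$ contains no nontrivial constants, so it acts freely on $\mc A$ by translations. The operators $\Delta$ on $W^{2,q}_\delta$ and $(d,d^*)$ on $W^{1,q}_\delta$ are Fredholm \cite{LM}. Hence $d({\rm Lie}\,\mc G)$ has a closed complement $\mf a$ in $T\mc A$, and $d:\mf a\to L^q_\delta$ is Fredholm. Moreover $\mc A/\mc G\cong\mf a/\Lambda$, where $\Lambda$ is the cocompact lattice in $\ker d$ of forms with integral periods along loops and along paths between punctures. In particular the curvature map $\mc A/\mc G\to L^q_\delta$ is proper.

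Thus $\mc B=\tilde{\mc B}/\mc G$ is the quotient of a slice by a free and properly discontinuous action of $\Lambda$. It is a metrizable Banach manifold, and \eqref{eq:GW} defines a smooth Fredholm section $\mc F$ of a Banach bundle $\mc E\to\mc B$. Put $Z=\mc F^{-1}(0)$.

\begin{lemma}\label{lem:compact}
The set $Z$ is compact, and the natural map $Z\to\mc M$ is a homeomorphism.
\end{lemma}

\begin{proof}
Given a sequence $[A_j,u_j,\uds\phi_j]$ in $Z$, pass to a subsequence as in Theorem \ref{thm:input}(2), with convergent frames. The curvatures $-\mu^*(u_j)\nu$ converge in $L^q_\delta$ by dominated convergence. By properness we may assume that $A_j$ converges in $\mc A$. The gauge transformations $g_j$ of (2) then have $g_j^{-1}dg_j$ convergent in $W^{1,q}_{\rm loc}$, so they subconverge in $W^{2,q}_{\rm loc}$. Hence we may assume that $u_j$ itself converges in $W^{1,q}_{\rm loc}$.

On an end, $|dv_j|\le|d_{A_j}u_j|+C|\alpha_j|$. By (2) and (3), the $L^q_\delta$-norm of $dv_j$ on $\{s\ge T\}$ tends to zero as $T\to\infty$, uniformly in $j$. The distance from $v_j(s,t)$ to its limit is at most $\int_s^\infty|\partial_sv_j|$, so by Young's inequality the same holds for the $L^q_\delta$-norm of this distance. Therefore the sequence converges in $\tilde{\mc B}$, and $Z$ is compact.

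The map $Z\to\mc M$ is continuous, and it is onto by (1). It is injective because a gauge transformation between two points of $\tilde{\mc B}$ has $g^{-1}dg\in W^{1,q}_\delta$ and so lies in $\mc G$. As $\mc M$ is Hausdorff, the map is a homeomorphism.
\end{proof}

\subsection{The orientation}

The determinant lines of a continuous family of Fredholm operators form a real line bundle. It is multiplicative under direct sums and canonically oriented for complex linear families \cite[Appendix A.2]{MS}. In particular a homotopy of Fredholm families transports orientations.

For $\bm u=[A,u,\uds\phi]\in Z$ let
\[
D_{\bm u}:W^{1,q}_\delta(u^*T^\bot Y)\to L^q_\delta(\Lambda^{0,1}\otimes u^*T^\bot Y)
\]
be the derivative of the first equation with respect to $u$. It is the sum of a complex linear Cauchy--Riemann operator $D^c_{\bm u}$ and an antilinear term $D^a_{\bm u}$ of order zero.

Let $H_i$ be the Hessian of ${\rm Re}\,W_i^\rho$ at $y_i$, and let $V_i\subset T_{y_i}\tilde X$ be the subspace fixed by $\gamma_i$. The operator $H_i$ is symmetric and commutes with $\gamma_i$. It anticommutes with $J$ because $W_i^\rho$ is holomorphic. At a narrow puncture $V_i=\mb C\partial_p$ and $H_i|_{V_i}=0$, since $Q$ and $dQ$ vanish at $\star$. At a broad puncture $H_i|_{V_i}$ is invertible. As $\rho$ takes values in a compact subset of $(0,\infty)$ on $\mc M$, we can decrease $\delta$ so that
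\begin{equation}\label{eq:gap}
H_i^2>\delta^2\quad\text{on }V_i,\qquad\text{for all }i\le b\text{ and }\bm u\in Z.
\end{equation}

For $s\ge s_0$ with $s_0$ large, parallel transport along the short geodesic from $v(s,t)$ to $y_i$ is complex linear. It identifies sections over this part of $C_i$ with $T_{y_i}\tilde X$-valued functions satisfying $\xi(s,t+2\pi)=\gamma_i\xi(s,t)$. By \eqref{eq:end} and the decay of $dv$,
\begin{equation}\label{eq:limit}
D_{\bm u}=\partial_s+J\partial_t+H_i+o(1),
\end{equation}
where $o(1)$ has order zero and tends to zero as $s\to\infty$. Such a term is a compact operator. Let $\Pi_i\xi(s)$ be the mean over $t$ of the $V_i$-component of $\xi$.

Introduce one new variable $\eta_i\in W^{1,q}_\delta([0,\infty),V_i)$ for each broad puncture, with no boundary condition. For $0\le\theta\le\pi/2$ define
\begin{equation}\label{eq:homotopy}
\mc D_{\bm u,\theta}\begin{pmatrix}\xi\\ (\eta_i)\end{pmatrix}
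=\begin{pmatrix}
D^c_{\bm u}\xi+\cos\theta\,D^a_{\bm u}\xi+\sin\theta\,\sum_i\eta_i\\[3pt]
\big(\partial_s\eta_i-\cos\theta\,H_i\eta_i+\sin\theta\,\Pi_i\xi\big)_{i\le b}
\end{pmatrix},
\end{equation}
with values in the corresponding $L^q_\delta$ spaces. In the first row $\eta_i$ is regarded as a $t$-independent section over $C_i$. Both terms with the factor $\sin\theta$ are taken to be zero outside $\{s\ge s_0\}$.

These two coupling terms depend on $s_0$ and on a representative of $\bm u$. Every choice makes them complex linear. Two choices differ by a compact operator, because gauge transformations tend to the identity at the punctures. We choose them locally on $Z$ and average with a partition of unity, so that $\mc D$ is a continuous family over $Z\times[0,\pi/2]$.

\begin{lemma}\label{lem:fredholm}
Every $\mc D_{\bm u,\theta}$ is Fredholm.
\end{lemma}

\begin{proof}
Fix an end and drop the index $i$. By \eqref{eq:limit}, the operator there is $\partial_s+\mb A$ up to compact terms, with $\mb A$ self-adjoint and independent of $s$. On $\gamma$-twisted loops, $J\partial_t$ has spectrum in $\frac1r\mb Z$, and $\Pi$ is the orthogonal projection onto its kernel $V$. Since $\Pi$ commutes with $H$, we have $\mb A=\mb A^\perp\oplus\mb A^0$. Here $\mb A^\perp=J\partial_t+\cos\theta\,H$ acts on $\ker\Pi$. At a narrow end $\mb A^0$ is the zero operator on $V$. At a broad end it is the matrix \eqref{eq:rotation} on $V\oplus V$. Using $HJ=-JH$ and \eqref{eq:gap}, we get
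\begin{align*}
(\mb A^\perp)^2&=(J\partial_t)^2+\cos^2\theta\,H^2\ \ge\ r^{-2}>\delta^2,\\
(\mb A^0)^2&=\big(\cos^2\theta\,H^2+\sin^2\theta\big)\,{\rm Id}\ >\ \delta^2\qquad\text{at a broad end.}
\end{align*}
So $\delta$ is never in the spectrum of $\mb A$.

The usual argument now applies. Conjugating by $e^{\delta s}$ removes the weight and gives $\partial_s+\mb A-\delta$. By the spectral theorem, this operator has a Green's kernel on $\mb R$ whose norm on $L^2$ loops decays exponentially in $|s|$. For the finite-dimensional block, convolution with it is an inverse $L^q\to W^{1,q}$. For the other block it is a bounded map $L^q\to L^q(\mb R,L^2)$. That block is the restriction of a Cauchy--Riemann operator, so the interior elliptic estimate, summed over unit cylinders, improves the target to $W^{1,q}$. Thus the limiting operator is invertible. Patch these inverses to a parametrix on the compact part, using cut-off functions of $s$. The errors have order zero and compact support, so they are compact.
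\end{proof}

\begin{prop}\label{prop:orientation}
Orientations of the unstable manifolds of the $\kappa_i$, for the negative gradient flow of ${\rm Re}\,W_i$ on $\tilde X_{\gamma_i}$, determine an orientation of $\det D\mc F$ over $Z$.
\end{prop}

\begin{proof}
The operator $\mc D_{\bm u,\pi/2}$ is complex linear. So by Lemma \ref{lem:fredholm} the family
\[
\mc D_{\bm u,0}=D_{\bm u}\oplus\bigoplus_{i\le b}(\partial_s-H_i)
\]
is oriented. By \eqref{eq:gap}, $\partial_s-H_i$ is onto on the half-line, and its kernel is $\{e^{sH_i}w:w\in N_i\}$, where $N_i$ is the negative eigenspace of $H_i|_{V_i}$. The space $N_i$ depends only on $\rho\in(0,\infty)$, continuously. For $\rho=1$ it is the tangent space of the unstable manifold at $\kappa_i$. Hence the $N_i$ are oriented, and so is the family $D_{\bm u}$.

We pass from $D_{\bm u}$ to $D\mc F$ by the usual triangular homotopy, as is also done in \cite[\S3.3]{TX3}. Recording $[A]$, the frames and the narrow limits gives a surjection of $T_{\bm u}\mc B$ onto the fixed space $\mf v=\mf a\oplus\mb R^b\oplus\mb C^n$, with kernel $W^{1,q}_\delta(u^*T^\bot Y)$. Split it continuously over $Z$. The derivative of $\mu^*(u)\nu$ is compact, by Rellich's theorem and the decay of $\nu$. Therefore
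\[
D_{\bm u}\mc F=\begin{pmatrix}D_{\bm u}&*\\0&R\end{pmatrix}+\text{compact},
\]
where $R:\mf v\to L^q_\delta(\Lambda^2\otimes\mf g)$ is $d$ on $\mf a$ and zero on the other summands. The straight line from $D_{\bm u}\mc F$ to $D_{\bm u}\oplus R$ consists of Fredholm operators. The operator $R$ does not depend on $\bm u$, and we orient it once and for all. This orients $\det D\mc F$. The splittings and the coupling terms form convex sets, so they do not affect the result.
\end{proof}

\subsection{The chart}\label{subsec:chart}

The manifold $\mc B$ need not have smooth cut-off functions, but the following substitute is enough.

\begin{lemma}\label{lem:sections}
For $\bm u\in Z$, every $w\in\mc E_{\bm u}$ is the value at $\bm u$ of a smooth section of $\mc E$ defined on a neighborhood of $Z$.
\end{lemma}

\begin{proof}
Take a chart centered at $\bm u$ over which $\mc E$ is trivial, and in it a small ball $N$ about $\bm u$ that is closed in $\mc B$. The set $Z\cap\partial N$ is compact and misses the origin. By the Hahn--Banach theorem there is a bounded linear map $\ell$ to a Euclidean space with $|\ell|>1$ on this set. Let $\beta$ be a smooth function supported in the Euclidean unit ball, with $\beta(0)=1$. The section equal to $(\beta\circ\ell)\,w$ on $N$ and to zero elsewhere is smooth outside the closed set $\partial N\cap\{|\ell|\le1\}$, which misses $Z$.
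\end{proof}

Cokernels are finite-dimensional, surjectivity is an open condition, and $Z$ is compact. So Lemma \ref{lem:sections} gives smooth sections $e_1,\dots,e_k$ near $Z$ that span the cokernel of $D\mc F$ at every point of $Z$. For $\lambda\in\mb R^k$ put $\mc F_\lambda=\mc F-\sum_j\lambda_je_j$. By the implicit function theorem, a neighborhood $U$ of $\{0\}\times Z$ in
\[
\{(\lambda,\bm u):\mc F_\lambda(\bm u)=0\}
\]
is a smooth manifold of dimension $\chi+k$. Define $S(\lambda,\bm u)=\lambda$. Then $S^{-1}(0)=\{0\}\times Z$, which Lemma \ref{lem:compact} identifies with $\mc M$.

The operators $D_{\bm u}\mc F_\lambda$ form a Fredholm family over $U$. The exact sequence
\begin{equation}\label{eq:exact}
0\to\ker D_{\bm u}\mc F_\lambda\to T_{(\lambda,\bm u)}U\xrightarrow{\,dS\,}\mb R^k\to{\rm coker}\,D_{\bm u}\mc F_\lambda\to0
\end{equation}
identifies its determinant line bundle with $\det TU\otimes(\det\mb R^k)^\vee$. Proposition \ref{prop:orientation} gives a nowhere vanishing section of this bundle over the compact set $S^{-1}(0)$, and the section extends to a neighborhood. So after shrinking, $U$ is oriented.

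Choose a relatively compact open neighborhood $O\subset U$ of $S^{-1}(0)$, and $\epsilon>0$ with $|S|\ge\epsilon$ on $\partial O$. Replace $U$ by $O\cap\{|S|<\epsilon\}$. Now $S$ is a proper map to the open $\epsilon$-ball. Viewed as a section of $U\times\mb R^k$, it is the required oriented chart.

\subsection{The virtual cardinality}

By Sard's theorem $S$ has regular values. Its regular fibres are closed oriented $\chi$-manifolds, and any two are cobordant in $U$ because $S$ is proper. Such a fibre is the virtual cycle. For $\chi=0$ its signed count is $\deg S\in\mb Z$.

This agrees with the definition in \cite[\S7.7]{TX3}, which for a manifold chart counts the zeros of a small continuous transverse perturbation $S+\sigma$. Indeed, if $\sup|\sigma|<\epsilon$, the zeros of the linear homotopy from $S$ to $S+\sigma$ stay in a compact set, so that count is $\deg S$.

It remains to compare choices. By properness, two choices of $U$ for the same sections $e_j$ coincide, with their orientations, over a smaller ball. Suppose next that further sections are added, giving a chart $(U',S')$. By \eqref{eq:exact}, a small $\lambda$ is a regular value of $S$ exactly when $\mc F_\lambda$ is transverse near $Z$. The fibre is then the zero set of $\mc F_\lambda$ near $Z$, oriented by $\det D\mc F_\lambda$. Since $\mc F_{(\lambda,0)}=\mc F_\lambda$, the point $(\lambda,0)$ is a regular value of $S'$ with the same oriented fibre. Any two lists of sections are contained in their union. So the virtual cycle is well defined up to oriented cobordism in any neighborhood of $Z$, and $\#\mc M$ is independent of the choices. This proves Theorem \ref{thm:main}. \qed

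\section{A Remark on the Correlation Function}\label{sec:frames}

The correlation function \cite[(3.5)]{TX3} is a linear combination of the numbers $\#\mc M$ with $\chi=0$. Its independence of $\uds P$ is \cite[Theorem 1.2]{TX3}, which is deduced there from the wall-crossing formula of \cite{TX4}. In \cite[\S2.4 and \S3.2]{TX3} the frames are variables, while gauge transformations are trivial at the punctures. With exactly these conventions a symmetry is left over.

\begin{prop}\label{prop:vanishing}
If $b\ge1$ and $\chi=0$, then $\#\mc M=0$.
\end{prop}

\begin{proof}
A constant $g\in G''$ is an automorphism of $P''$ that fixes every connection. Let it act on $u$ and on all the frames at once. This leaves the maps $v$ on the broad ends unchanged, so it defines a circle action on $\mc B$. The section $\mc F$ is equivariant, because $W$ and $\mu$ are $G''$-invariant and the perturbation is written in the trivializations given by the frames.

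The circle acts freely and transitively on the first frame. Hence $\mc B\cong S^1\times\mc B_1$, where $\mc B_1$ is defined by fixing that frame, and $(\mc E,\mc F)$ is pulled back from $\mc B_1$. Carry out the construction of Subsection \ref{subsec:chart} on $\mc B_1$ and pull it back. Then $S$ factors through a manifold of dimension $k-1$, so its regular fibres are empty.
\end{proof}

When $b=0$ there is no perturbation to vary. Thus Proposition \ref{prop:vanishing} proves \cite[Theorem 1.2]{TX3} as stated, though for a degenerate reason. To obtain nonzero broad correlators one has to remove the symmetry, for instance by holding the frames fixed. Section \ref{sec:proof} does not use the symmetry, and it proves Theorem \ref{thm:main} for that variant too, after deleting the summand $\mb R^b$ from $\mf v$. We make no claim about wall-crossing in that variant.

\end{document}
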